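\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\def\bbA{\mathbb{A}}\def\bbC{\mathbb{C}}\def\bbF{\mathbb{F}}\def\bbG{\mathbb{G}}
\def\bbN{\mathbb{N}}\def\bbT{\mathbb{T}}\def\bbZ{\mathbb{Z}}
\def\cA{\mathcal{A}}\def\cD{\mathcal{D}}\def\cH{\mathcal{H}}\def\cM{\mathcal{M}}\def\cZ{\mathcal{Z}}
\def\sA{\mathscr{A}}
\def\bfq{\mathbf{q}}\def\one{\mathbf{1}}
\def\hT{\widehat{\mathbf{T}}}
\def\lra{\longrightarrow}
\newcommand{\iso}{\stackrel{\sim}{\longrightarrow}}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sph}{Sph}
\DeclareMathOperator{\sph}{sph}

\newtheorem{counter}{$\!\!$}[subsection]
\newenvironment{Def}{\begin{counter} {\bf Definition.}}{\end{counter}}
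\newenvironment{Prop}{\begin{counter} {\bf Proposition.}}{\end{counter}}
\newenvironment{Lem}{\begin{counter} {\bf Lemma.}}{\end{counter}}
\newenvironment{Cor}{\begin{counter} {\bf Corollary.}}{\end{counter}}
\newenvironment{Thm}{\begin{counter} {\bf Theorem.}}{\end{counter}}
\newenvironment{Rem}{\begin{counter} \rm {\bf Remark.}}{\end{counter}}
\newenvironment{Pt}{\begin{counter} \rm}{\end{counter}}

\title{\textbf{The Generic Spherical Module and the Mod $p$\\ Dual Parametrization for $GL_2$: a Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
P\'epin and Schmidt have constructed a spherical representation of the generic pro-$p$ Iwahori-Hecke algebra of $GL_2$, and have shown that its fibres at $\bfq=0$ parametrize all irreducible mod $p$ Hecke modules in terms of the dual Vinberg monoid. We derive both results directly from the braid and quadratic relations. The representation comes from one factorization in the Hecke algebra. Its faithfulness, the center of the algebra and the parametrization come from one $2\times2$ determinant. Neither the Bernstein presentation nor a previous classification of the simple modules is used.
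\end{abstract}

\tableofcontents

\section{Introduction}

Fix a non-archimedean local field $F$, write $q$ for the cardinality and $p$ for the characteristic of its residue field, and set $k=\overline{\bbF}_q$. With complex coefficients, Kazhdan-Lusztig \cite{KL87} and Ginzburg \cite{CG97} describe the simple Iwahori-Hecke modules by means of the dual group. A basic tool is the \emph{spherical representation}, an action of the Hecke algebra on its own Bernstein subalgebra. For $GL_2(F)$, P\'epin and Schmidt \cite{PS23} have extended this action to the pro-$p$ Iwahori-Hecke algebra, with a parameter $\bfq$ which need not be invertible. Their paper culminates in a dual parametrization of the simple modules over $k$, where $\bfq=q=0$. Our purpose is to give a short proof of this parametrization, including the construction of the representation. We keep the lettering of the theorems of \cite{PS23}.

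\vskip5pt

Let $\bbT$ be the diagonal torus of $GL_2(\bbF_q)$, let $\bbT^\vee$ be its character group and let $W_0=\{1,s\}$. An orbit $\gamma\in\bbT^\vee/W_0$ is \emph{regular} if it has two elements, and then we fix an ordering of it. Over $\tilde\bbZ[\bfq]$, where $\tilde\bbZ=\bbZ[\frac1{q-1},\mu_{q-1}]$, the generic Hecke algebra $\tilde\cH^{(1)}(\bfq)$ is a product of components indexed by the orbits, cf.\ \ref{components}. We denote its Bernstein subalgebra by $\tilde\cA^{(1)}(\bfq)$, and we drop the tildes when working over $\bbZ[\bfq]$.

\vskip5pt

{\bf Theorem A.} (cf.\ \ref{existence}, \ref{faithful}, \ref{classical}) {\it There is a unique algebra homomorphism
$$
\tilde\cH^{(1)}(\bfq)\lra\End_{Z(\tilde\cH^{(1)}(\bfq))}(\tilde\cA^{(1)}(\bfq))
$$
under which $\tilde\cA^{(1)}(\bfq)$ acts by multiplication and $T_s$ acts by the Demazure-Vign\'eras operator. It is injective, and remains so after any base change of $\tilde\bbZ[\bfq]$. On the Iwahori component, it becomes the representation of Kazhdan-Lusztig and Ginzburg once $\bfq^{\pm\frac12}$ is adjoined.}

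\vskip5pt

The Vinberg monoid $\Mat_{2\times2}\times\bbG_m$ of the dual group contains $V_{\hT}=\Diag_{2\times2}\times\bbG_m$. We write the points of the latter as $(x,y,z_2)$, let $s$ exchange $x$ and $y$, and view $\bfq$ as the function $xyz_2^{-1}$. Put $V^{(1)}_{\hT}=\bbT^\vee\times V_{\hT}$, and denote representation rings by $R(\cdot)$. The passage to the dual side is provided by the next theorem.

\vskip5pt

{\bf Theorem B.} (cf.\ \ref{bernstein}) {\it There is a $W_0$-equivariant ring isomorphism $\cA^{(1)}(\bfq)\iso R(V^{(1)}_{\hT})$. On the Iwahori component, and with $\bfq^{\pm\frac12}$ adjoined, it is a renormalization of the classical Bernstein isomorphism.}

\vskip5pt

Its companion for the generic spherical Hecke algebra is not needed for the parametrization. We include it because it also has an elementary proof.

\vskip5pt

{\bf Theorem C.} (cf.\ \ref{satake}) {\it There is a ring isomorphism $\cH^{\sph}(\bfq)\iso R(V_{\hT})^{W_0}$, whose specialization at $\bfq=q\in\bbC$ is a renormalization of the classical Satake isomorphism.}

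\vskip5pt

Now let $\bfq=0\in k$, and let $\cH^\gamma_k$ be the $\gamma$-component of the mod $p$ Hecke algebra. Consider the $k$-schemes $V_{\hT,0}=\{xy=0\}\times\bbG_m$ and $V^\gamma_{\hT,0}=\gamma\times V_{\hT,0}$. The quotient $V^\gamma_{\hT,0}/W_0$ is the spectrum of the center of $\cH^\gamma_k$. So the representation of Theorem A has a fibre $\Sph^\gamma(v)$ at each $k$-point $v$ of this quotient. Supersingular modules and spherical pairs of characters are recalled in \ref{terminology}.

\vskip5pt

{\bf Theorem E.} (cf.\ \ref{proofE}) {\it All simple $\cH^\gamma_k$-modules have finite dimension.
\begin{itemize}
\item[(i)] If $\gamma$ is regular, then $V^\gamma_{\hT,0}/W_0\simeq V_{\hT,0}$, and $\Sph^\gamma$ is a bijection
$$
\big(V^\gamma_{\hT,0}/W_0\big)(k)\iso\{\textrm{simple $\cH^\gamma_k$-modules}\}/\sim.
$$
The supersingular modules are the fibres at the points of the singular locus, which is $(0,0)\times\bbG_m$.
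\item[(ii)] If $\gamma$ is non-regular, then $V^\gamma_{\hT,0}/W_0\simeq\bbA^1\times\bbG_m$, with coordinates $z_1=x+y$ and $z_2$. Let $D(1)_\gamma$ be the parabola $z_2=z_1^2$ and let $D(2)_\gamma$ be its complement. Then $\Sph^\gamma$ gives bijections
\begin{align*}
D(2)_\gamma(k)&\iso\{\textrm{simple $\cH^\gamma_k$-modules of dimension $2$}\}/\sim,\\
D(1)_\gamma(k)&\iso\{\textrm{spherical pairs of characters of $\cH^\gamma_k$}\},
\end{align*}
the second one by taking composition factors. Every simple module occurs exactly once. The supersingular modules are the fibres at the points of the branch locus of $V_{\hT,0}\to V_{\hT,0}/W_0$, which is the subset $z_1=0$ of $D(2)_\gamma$.
\end{itemize}}

The proof in \cite{PS23} takes three results of Vign\'eras as input: the Bernstein presentation \cite{V16}, the description of the center \cite{V05} and the classification of the simple modules \cite{V04}. The representation is then found by solving matrix equations, once for each type of component, and each type has its own proof of injectivity.

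Here we need none of these three results, and there are no equations to solve. Let $\cH$ be a component, $\cA$ its Bernstein subalgebra and $U\in\cH$ the generator of length zero. The argument has three steps.
\begin{enumerate}
\item Comparing leading words shows that $\cH=\cA\oplus\cA U$, for every value of $\bfq$.
\item An explicit $\xi\in\cA$ satisfies $(U+s(\xi))(U-\xi)=0$. So $\cA(U-\xi)$ is a left ideal complementary to $\cA$, and the quotient by it is the spherical module.
\item The representation is an $\cA$-linear map between two free $\cA$-modules of rank $2$. Its determinant is a non-zero-divisor, which gives faithfulness and the center. At $\bfq=0$ it is invertible away from the parabola, which gives Theorem E.
\end{enumerate}
Beyond the definition of the Hecke algebra, we use only the Nullstellensatz and Burnside's theorem on irreducible matrix algebras.

\vskip5pt

Several ingredients have a history. Step 1 is an elementary case of the triangularity between the Bernstein and Iwahori-Matsumoto bases \cite{V05,V16}. On a non-regular component, the quotient of step 2 is the module induced from the trivial character of the finite Hecke algebra. This description is classical for invertible $\bfq$, and a footnote in \cite[\S4.3]{PS23} states it without proof in the generic case. The list of simple modules, and the fact that the regular components are matrix algebras, are due to Vign\'eras \cite{V04}; we obtain them again along the way. For Theorem C we replace the Kazhdan-Lusztig theory invoked in \cite{PS23} by the classical Hecke recursion, cf.\ \cite[II.1]{Se80}.

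Theorems B and C have versions for other reductive groups, see \cite{Sc26} and \cite{Z20,CHS22} respectively. Dupr\'e \cite{Du26} applies the spherical module to singularity categories and defines analogues for $SL_2$ and $PGL_2$. We are not aware of a previous simplification of the proofs of Theorems A and E. Finally, Theorem D of \cite{PS23} rewrites $R(V^{(1)}_{\hT})$ as an equivariant $K$-group, by the formalism of \cite{PS21}. It involves no Hecke algebra and enters none of the statements above, and we do not reprove it.

\vskip5pt

{\it Notation:} Modules are left modules. A word in two letters is \emph{alternating} if no two consecutive letters are equal; the empty word is allowed. Section numbers of \cite{PS23} refer to the arXiv version.

\section{The pro-$p$-Iwahori-Hecke algebra}

\subsection{The generic algebra and its components}

\begin{Pt}
Let $W=\bbZ^2\rtimes W_0$ and $u=(1,0)s$. Then $su=(0,1)$, and $u^2=(1,1)$ is central. We have $W=W_{\aff}\rtimes u^{\bbZ}$, where $W_{\aff}$ is the infinite dihedral group on $s$ and $s_0=usu^{-1}$. The length $\ell$ extends from $W_{\aff}$ to $W^{(1)}=\bbT\rtimes W$, with $u$ and $\bbT$ in length zero. The reduced words of $W_{\aff}$ are the alternating words in $s,s_0$. Hence each element of $W$ is, in a unique way, a power of $u^2$ times an alternating word in $s,u$, and its length is the number of letters $s$ in this word.
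\end{Pt}

\begin{Pt}\label{axioms}
Vign\'eras' generic algebra $\cH^{(1)}(\bfq)$, in the form given in \cite[\S2.1]{PS23}, has a $\bbZ[\bfq]$-basis $(T_w)_{w\in W^{(1)}}$. It satisfies $T_wT_{w'}=T_{ww'}$ whenever lengths add, and
$$
T_s^2=\bfq+c_sT_s,\qquad c_s=\sum_{a\in\bbF_q^\times}T_{\diag(a,a^{-1})}.
$$
Put $S=T_s$, $U=T_u$, $z_2=U^2$, $\cD=\bbZ[\bfq][\bbT]$ and $c=c_s$. The involution $s$ of the commutative ring $\cD$ fixes $\bfq$ and $c$. Moreover $c\,s(d)=cd$ for $d\in\cD$, since $t^{-1}s(t)$ has determinant $1$ for $t\in\bbT$. The algebra $\cH=\cH^{(1)}(\bfq)$ is therefore described by the following two properties.
\begin{itemize}
\item[(H1)] The element $z_2=U^2$ is central and invertible, $S^2=\bfq+cS$, and $Sd=s(d)S$, $Ud=s(d)U$ for all $d\in\cD$.
\item[(H2)] The alternating words in $S,U$ form a basis of $\cH$ over $\cD[z_2^{\pm1}]$.
\end{itemize}
\end{Pt}

\begin{Pt}\label{components}
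Let $\varepsilon_\lambda\in\tilde\bbZ[\bbT]$ be the idempotent attached to $\lambda\in\bbT^\vee$. By (H1), the sums $\varepsilon_\gamma=\sum_{\lambda\in\gamma}\varepsilon_\lambda$ are central, so they split the Hecke algebra over $\tilde\bbZ$ into components. We have $c_s\varepsilon_\gamma=0$ if $\gamma$ is regular and $c_s\varepsilon_\gamma=(q-1)\varepsilon_\gamma$ otherwise. Accordingly, over any commutative $\bbZ[\bfq]$-algebra $R$, we consider the two algebras described by (H1) and (H2) with
$$
\begin{array}{lll}
\textrm{\emph{regular case}:}&\cD=R\varepsilon_1\times R\varepsilon_2,\ \ s(\varepsilon_1)=\varepsilon_2,&c=0;\\[2pt]
\textrm{\emph{non-regular case}:}&\cD=R,&c=\bfq-1.
\end{array}
$$
Here $s$ is $R$-linear. These are the base changes to $R$ of the algebras $\cH_2(\bfq)$ and $\cH_1(\bfq)$ of \cite[\S3.1, \S4.1]{PS23}. For $R=\tilde\bbZ[\bfq]$, their product over all $\gamma$ is the algebra $\tilde\cH^{(1)}(\bfq)$ of Theorem A. For $R=k$ and $\bfq=0$, they are the components $\cH^\gamma_k$ of the pro-$p$ Iwahori-Hecke algebra of $GL_2(F)$ over $k$ \cite[Thm.~2.2]{V16}.\footnote{Depending on the lift of $s$ to $GL_2(F)$, one has to replace $S$ by $-S$ on some non-regular components.}
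\end{Pt}

\begin{Rem}
In the non-regular case, the integer $q-1$ has been replaced by $\bfq-1$, as it is in \cite[\S4.1]{PS23}. Theorem A requires this convention, because the Demazure operator is annihilated by the polynomial $(T+1)(T-\bfq)$. The two conventions agree when $\bfq$ is specialized to $q$, hence in Theorem E. Our proof of Theorem B applies to both.
\end{Rem}

\subsection{The Bernstein subalgebra}

\begin{Pt}
Let $\cH$ be any of the algebras of \ref{axioms} or \ref{components}. Set
$$
X=U(S-c),\qquad Y=SU,\qquad z_1=X+Y.
$$
The \emph{Bernstein subalgebra} $\cA\subset\cH$ is the subring generated by $\cD$, $X$, $Y$ and $z_2^{\pm1}$. In the notation of \cite[\S2.3]{PS23}, the monomials $z_2^mX^n$ and $z_2^mY^n$ are the elements $E(m+n,m)$ and $E(m,m+n)$.
\end{Pt}

\begin{Prop}\label{basis}
We have $\cA=\cD[X,Y,z_2^{\pm1}]/(XY-\bfq z_2)$, and $\cH$ is a free left $\cA$-module with basis $1,U$.
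\end{Prop}

\begin{proof}
By (H1) and the rule $c\,s(d)=cd$, the elements $X,Y$ commute with $\cD$, and $XY=YX=\bfq z_2$. So $\cA$ is a quotient of the ring in the statement, which is spanned over $\cD[z_2^{\pm1}]$ by $1$ and the $X^n,Y^n$ with $n\geq1$. Now (H1) rewrites any word in $S,U$ in terms of alternating words which are no longer. Hence
$$
X^n=(US)^n+\cdots,\quad Y^n=(SU)^n,\quad X^nU=(US)^nU+\cdots,\quad Y^nU=z_2(SU)^{n-1}S,
$$
where the dots are combinations of shorter alternating words. Together with $1$ and $U$, the leading words list each alternating word exactly once. By (H2), the elements $1,X^n,Y^n,U,X^nU,Y^nU$ thus form a basis of $\cH$ over $\cD[z_2^{\pm1}]$. Both assertions follow.
\end{proof}

\begin{Pt}
We extend $s$ to an involution of $\cA$ which exchanges $X$ and $Y$ and fixes $z_2$. The definitions give
\begin{equation}\label{comm}
YU=z_2S,\qquad UX=YU-cz_2,\qquad UY=XU+cz_2.
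\end{equation}
It follows that
\begin{equation}\label{twist}
Ua-s(a)U\in c\cA\qquad\textrm{for all $a\in\cA$},
\end{equation}
because the elements $a$ with this property form a subring containing the generators.
\end{Pt}

\begin{Pt}\label{invariants}
Let $\cH$ be one of the two algebras of \ref{components}, and let $\cZ=\cA^{W_0}$. Then \emph{$\cZ$ is central in $\cH$, and $\cA$ is free over $\cZ$ with basis}
$$
(e_1,e_2):=\begin{cases}(\varepsilon_1,\varepsilon_2)&\textrm{in the regular case},\\(1,X)&\textrm{in the non-regular case}.\end{cases}
$$
Indeed, in the regular case $\cZ$ consists of the $a\varepsilon_1+s(a)\varepsilon_2$ with $a\in R[X,Y,z_2^{\pm1}]/(XY-\bfq z_2)$. This gives the basis, and $U$ commutes with $\cZ$ by \eqref{twist}, as $c=0$. In the non-regular case, eliminating $Y=z_1-X$ gives
\begin{equation}\label{cover}
\cA=R[z_1,z_2^{\pm1}][X]/(X^2-z_1X+\bfq z_2).
\end{equation}
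For $a,b\in R[z_1,z_2^{\pm1}]$ we have $s(a+bX)=(a+bz_1)-bX$, whence $\cZ=R[z_1,z_2^{\pm1}]$. Finally, $U$ commutes with $z_1$ by \eqref{comm}.
\end{Pt}

\section{The generic spherical representation}

In this section, $\cH$ is the regular or the non-regular algebra over an arbitrary $R$. Theorem A is obtained by taking $R=\tilde\bbZ[\bfq]$ and forming the product over $\gamma$.

\subsection{The Demazure-Vign\'eras operator}

\begin{Def}
The \emph{Demazure-Vign\'eras operator} is the $\cZ$-linear endomorphism of $\cA$ given by
$$
e_1\longmapsto z_2^{-1}Ye_2,\qquad e_2\longmapsto Ye_1.
$$
\end{Def}

\begin{Rem}
This formula covers the two operators of \cite[\S3.2, \S4.2]{PS23}. In the regular case, its matrix over $\cZ$ is their matrix
$$
V_s(\bfq)=\begin{pmatrix}0&Y\varepsilon_1+X\varepsilon_2\\z_2^{-1}(X\varepsilon_1+Y\varepsilon_2)&0\end{pmatrix}.
$$
In the non-regular case, it sends $1$ to $\bfq$ and $X=z_1-Y$ to $Y$. So does their operator $\bfq D'_s-D_s$, in which $D_s$ projects onto $\cZ Y$ along $\cZ$, and $D'_s$ projects onto $\cZ$ along $\cZ X$.
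\end{Rem}

\subsection{The generic spherical module}

\begin{Lem}\label{factor}
Put $\xi=z_2\varepsilon_1+\varepsilon_2$ in the regular case and $\xi=X$ in the non-regular case. Then
$$
(U+s(\xi))(U-\xi)=0.
$$
\end{Lem}

\begin{proof}
In the regular case, $U\xi=s(\xi)U$ and $s(\xi)\xi=z_2=U^2$. In the non-regular case, the two factors are $(1+S)U$ and $U(\bfq-S)$, and $(1+S)(\bfq-S)=0$ is the quadratic relation.
\end{proof}

\begin{Thm}\label{existence}
There is an $R$-algebra homomorphism $\sA:\cH\to\End_{\cZ}(\cA)$ under which $\cA$ acts by multiplication and $S$ acts by the Demazure-Vign\'eras operator, and for which
\begin{equation}\label{Uaction}
U\cdot e_1=e_2,\qquad U\cdot e_2=z_2e_1.
\end{equation}
If $\bfq$ is not a zero-divisor in $R$, then $\sA$ is determined by the actions of $\cA$ and $S$.
\end{Thm}

\begin{proof}
By \ref{basis} and \ref{factor}, we have $\cH(U-\xi)=\cA(U-\xi)+\cA U(U-\xi)=\cA(U-\xi)$. Since $1,U-\xi$ is an $\cA$-basis of $\cH$, the projection
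$$
\cA\lra\cM:=\cH/\cH(U-\xi)
$$
is bijective. So $\cH$ acts on $\cA$, with $\cA$ acting by multiplication and $U\cdot1=\xi$. The action is $\cZ$-linear because $\cZ$ is central.

In the non-regular case $U\cdot1=X$, and in the regular case $U\cdot\varepsilon_1=\varepsilon_2U\cdot1=\varepsilon_2\xi=\varepsilon_2$. Thus $U\cdot e_1=e_2$, and \eqref{Uaction} follows from $U^2=z_2$. The relation $z_2S=YU$ now shows that $S$ acts as required. The same relation gives uniqueness: as $\cA$ is free over $R$ and $XY=\bfq z_2$, multiplication by $Y$ is injective, so $\sA(S)$ determines $\sA(U)$.
\end{proof}

We call $\cM$ the \emph{spherical module}. The formulas above show that $\cA$, $\cZ$ and $\sA$ commute with base change in $R$.

\subsection{The determinant of the spherical representation}

\begin{Pt}\label{det}
Evaluation at $e_1,e_2$ identifies the left $\cA$-module $\End_{\cZ}(\cA)$ with $\cA^2$. By \eqref{Uaction}, the representation becomes the $\cA$-linear map
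$$
\sA:\cA\oplus\cA U\lra\cA^2,\qquad a+bU\longmapsto(ae_1+be_2,\ ae_2+bz_2e_1).
$$
Its determinant is
$$
\delta=z_2e_1^2-e_2^2.
$$
In the regular case, $\delta=z_2\varepsilon_1-\varepsilon_2$ is a unit. In the non-regular case, $\delta=z_2-X^2$, and
\begin{equation}\label{norm}
\delta\,s(\delta)=(z_2-X^2)(z_2-Y^2)=z_2\big((\bfq+1)^2z_2-z_1^2\big).
\end{equation}
\end{Pt}

\begin{Cor}\label{faithful}
The homomorphism $\sA$ is injective, and it is bijective in the regular case. The subring $\cA$ is its own centralizer in $\cH$, and the center of $\cH$ is $\cZ$.
\end{Cor}

\begin{proof}
The element \eqref{norm} is a polynomial in $z_1$ with invertible leading coefficient. So it is a non-zero-divisor on $\cZ$, and on the free $\cZ$-module $\cA$. The first assertion therefore follows from \ref{det}. If $h\in\cH$ commutes with $\cA$, then $\sA(h)$ is multiplication by $h\cdot1$, so $h\in\cA$ by injectivity. If $h$ also commutes with $U$, then $(h-s(h))U\in\cA$ by \eqref{twist}, so $h=s(h)$ by \ref{basis}.
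\end{proof}

\begin{Pt}\label{classical}
It remains to compare with the classical theory. Take the non-regular algebra over $R=\bbZ[\bfq^{\pm\frac12}]$. Bernstein's homomorphism $\tilde\theta:R[\bbZ^2]\to\cH$ sends $e^\lambda$ to $\bfq^{-\ell(\lambda)/2}T_\lambda$ for antidominant $\lambda$. Since $Y=T_{(0,1)}$, $z_2=T_{(1,1)}$ and $X=\bfq z_2Y^{-1}$, it identifies $R[\bbZ^2]$ with $\cA$ in such a way that
\begin{equation}\label{renorm}
X=\bfq^{\frac12}e^{(1,0)},\qquad Y=\bfq^{\frac12}e^{(0,1)},\qquad z_2=e^{(1,1)}.
\end{equation}
With $e^\alpha=e^{(1,-1)}=X/Y$, we then have
$$
S\cdot f=\frac{f-s(f)}{e^\alpha-1}-\bfq\,\frac{f-e^\alpha s(f)}{e^\alpha-1}\qquad\textrm{for all $f\in\cA$},
$$
because both sides are $\cZ$-linear in $f$ and send $1,X$ to $\bfq,Y$. This is the Demazure-Lusztig formula \cite{L85}. Together with the action of $\cA$ by multiplication, it defines the representation of \cite{KL87} and \cite[Ch.~7]{CG97}, taken here in the antidominant orientation as in \cite{PS23}. This completes the proof of Theorem A.
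\end{Pt}

\section{Passage to the Vinberg monoid}

\subsection{The generic Bernstein isomorphism}

\begin{Pt}\label{bernstein}
{\bf Proof of Theorem B.} The monoid $V^{(1)}_{\hT}$ is diagonalizable, with character monoid $\bbT\times\bbN^2\times\bbZ$. So its representation ring is $\bbZ[\bbT][x,y,z_2^{\pm1}]$. On the other hand, \ref{basis} gives
$$
\cA^{(1)}(\bfq)=\bbZ[\bfq][\bbT][X,Y,z_2^{\pm1}]/(XY-\bfq z_2)=\bbZ[\bbT][X,Y,z_2^{\pm1}].
$$
The isomorphism is $X\mapsto x$, $Y\mapsto y$, and it commutes with $s$. The renormalization which turns it into the classical one is \eqref{renorm}.\qed
\end{Pt}

\subsection{The generic Satake isomorphism}

\begin{Pt}
Let $o$ be the ring of integers of $F$, let $\varpi$ be a uniformizer and let $K=GL_2(o)$. The convolution ring $\cH^{\sph}_{\bbZ}$ has as a basis the characteristic functions $\one_{(a,b)}$ of the sets $K\diag(\varpi^a,\varpi^b)K$, $a\geq b$. The element $\one_{(1,1)}$ is central and invertible, and multiplication by it adds $(1,1)$ to the index. For $n\geq1$ we have
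\begin{equation}\label{hecke}
\one_{(1,0)}\star\one_{(n,0)}=\one_{(n+1,0)}+m_n(q)\,\one_{(n,1)},
\end{equation}
where $m_1(q)=q+1$ and $m_n(q)=q$ for $n\geq2$. Indeed, only the $\one_{(a,b)}$ with $b\geq0$ and $a+b=n+1$ can occur, and the coefficient counts the cyclic submodules of length $n$ in $o/\varpi^a\oplus o/\varpi^b$. There is one if $b=0$, and none if $b\geq2$. If $b=1$, there are $q+1$ submodules of length $n$; all are cyclic if $n=1$, and all but one if $n\geq2$.
\end{Pt}

\begin{Pt}\label{satake}
{\bf Proof of Theorem C.} By definition, $\cH^{\sph}(\bfq)$ is the $\bbZ[\bfq]$-algebra with a basis $(T_{(a,b)})_{a\geq b}$ whose structure constants specialize, for every $F$, to those of the $\one_{(a,b)}$. Such polynomials are unique, since $q$ takes infinitely many values. We show that they exist and identify the algebra at the same time. In $R(V_{\hT})^{W_0}=\bbZ[\bfq][z_1,z_2^{\pm1}]$, define
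$$
P_0=1,\qquad P_1=z_1,\qquad P_{n+1}=z_1P_n-m_n(\bfq)z_2P_{n-1}.
$$
As $P_n$ is monic of degree $n$ in $z_1$, the elements $T_{(a,b)}:=z_2^bP_{a-b}$ form a $\bbZ[\bfq]$-basis. By \eqref{hecke}, the ring homomorphism to $\cH^{\sph}_{\bbZ}$ given by $\bfq\mapsto q$, $z_1\mapsto\one_{(1,0)}$, $z_2\mapsto\one_{(1,1)}$ sends $T_{(a,b)}$ to $\one_{(a,b)}$. So $R(V_{\hT})^{W_0}$, with this basis, is $\cH^{\sph}(\bfq)$.

The classical Satake transform sends $\one_{(1,0)}$ to $q^{\frac12}(e^{(1,0)}+e^{(0,1)})$ and $\one_{(1,1)}$ to $e^{(1,1)}$, cf.\ \cite[\S3]{Gr98}. These are the values of $z_1$ and $z_2$ under \eqref{renorm}.\qed
\end{Pt}

\section{The theory at $\bfq=q=0$}

From now on $R=k$, $\bfq=0$ and $\cH=\cH^\gamma_k$.

\subsection{The fibres of the mod $p$ spherical module}

\begin{Pt}\label{terminology}
By \ref{basis} we have $\Spec\cA=V^\gamma_{\hT,0}$, hence $\Spec\cZ=V^\gamma_{\hT,0}/W_0$. By \ref{invariants}, this quotient is $V_{\hT,0}$ in the regular case and $\bbA^1\times\bbG_m$ in the non-regular case. For a $k$-point $v:\cZ\to k$, put
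$$
\cH_v=\cH\otimes_{\cZ,v}k,\qquad\Sph^\gamma(v)=\cM\otimes_{\cZ,v}k.
$$
These have dimensions $4$ and $2$, and $\Sph^\gamma(v)$ has central character $v$.

As in \cite{V04,PS23}, a simple module is \emph{supersingular} if it is killed by the central element $z_1=X+Y$. A character of a non-regular component is recorded by its values on $(S,U)$, which lie in $\{0,-1\}\times k^\times$. The \emph{spherical pairs} are the sets $\{(0,a),(-1,-a)\}$ with $a\in k^\times$. Each character belongs to exactly one of them.
\end{Pt}

\begin{Lem}\label{central}
Every simple $\cH$-module $N$ is an $\cH_v$-module for a unique $v$. In particular, it has finite dimension.
\end{Lem}

\begin{proof}
The $\cZ$-module $N$ is nonzero and finitely generated, so $\mathfrak mN\neq N$ for some maximal ideal $\mathfrak m\subset\cZ$. Then $\mathfrak mN=0$ by simplicity, and $\cZ/\mathfrak m=k$ by the Nullstellensatz.
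\end{proof}

\begin{Prop}\label{fibres}
Let $v$ be a $k$-point of $\Spec\cZ$.
\begin{itemize}
\item[(a)] If $\gamma$ is regular, or if $v\in D(2)_\gamma(k)$, then $\Sph^\gamma(v)$ is simple, and it is the only simple $\cH_v$-module.
\item[(b)] If $v=(a,a^2)\in D(1)_\gamma(k)$, then $\Sph^\gamma(v)$ is a non-split extension of the character $(0,a)$ by the character $(-1,-a)$, and all simple $\cH_v$-modules are characters.
\end{itemize}
\end{Prop}

\begin{proof}
(a) The determinant $\delta$ is invertible in $\cA\otimes_{\cZ,v}k$. In the regular case it is a unit already, and in the non-regular case \eqref{norm} reads $\delta\,s(\delta)=z_2(z_2-z_1^2)$. So \ref{det} gives $\cH_v\iso\End_k(\Sph^\gamma(v))$.

(b) The fibre has the basis $1,X$, and $Y=a-X$ in it. By \ref{existence}, the operator $S$ sends $1,X$ to $0,Y$, and $U$ sends them to $X,a^2$. Hence
$$
S\cdot Y=-Y,\qquad U\cdot Y=-aY,\qquad S\cdot1=0,\qquad U\cdot1=a-Y.
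$$
This is the asserted extension. It does not split, since the line $\ker S=k\cdot1$ is not stable under $U$. If $\cH_v$ had a simple module of dimension $d\geq2$, it would surject onto $\Mat_{d\times d}(k)$ by Burnside's theorem. Being of dimension $4$, it would then be $\Mat_{2\times2}(k)$, which has no character. But we have just found two.
\end{proof}

\subsection{The mod $p$ parametrization}

\begin{Pt}\label{proofE}
{\bf Proof of Theorem E.} By \ref{central}, the simple modules have finite dimension and are partitioned by their central characters $v$. By \ref{fibres}(a), each point of a regular component, and each point of $D(2)_\gamma$, carries exactly one simple module, namely the two-dimensional module $\Sph^\gamma(v)$. By \ref{fibres}(b), the points $(a,a^2)$ of $D(1)_\gamma$ carry only characters, and the composition factors of their fibres run once through the spherical pairs. This proves the three bijections, and shows that every simple module occurs exactly once.

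The supersingular modules are those lying over $z_1=0$. On a regular component $\{xy=0\}\times\bbG_m$, the function $z_1=x+y$ vanishes exactly where $x=y=0$. This is the singular locus, by the Jacobian criterion. On a non-regular component, the covering \eqref{cover} has the equation $X(X-z_1)=0$, so it is branched exactly where $z_1=0$. These points lie in $D(2)_\gamma$, because $z_2\neq0$.\qed
\end{Pt}

\begin{thebibliography}{CHS22}

\bibitem[CHS22]{CHS22} R.~Cass, T.~van den Hove, J.~Scholbach, \emph{The geometric Satake equivalence for integral motives}, arXiv:2211.04832.

\bibitem[CG97]{CG97} N.~Chriss, V.~Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem[Du26]{Du26} N.~Dupr\'e, \emph{Pro-$p$ Iwahori-Hecke modules in semisimple rank one and singularity categories}, arXiv:2604.11235.

\bibitem[Gr98]{Gr98} B.~Gross, \emph{On the Satake isomorphism}, in: Galois representations in arithmetic algebraic geometry, London Math. Soc. Lecture Note Ser. 254 (1998), 223--237.

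\bibitem[KL87]{KL87} D.~Kazhdan, G.~Lusztig, \emph{Proof of the Deligne-Langlands conjecture for Hecke algebras}, Invent. Math. 87 (1987), 153--215.

\bibitem[L85]{L85} G.~Lusztig, \emph{Equivariant $K$-theory and representations of Hecke algebras}, Proc. Amer. Math. Soc. 94 (1985), 337--342.

\bibitem[PS21]{PS21} C.~P\'epin, T.~Schmidt, \emph{On virtual quotients for actions of semigroups}, preprint, 2021.

\bibitem[PS23]{PS23} C.~P\'epin, T.~Schmidt, \emph{Generic and mod $p$ Kazhdan-Lusztig theory for $GL_2$}, Represent. Theory 27 (2023), 1142--1193; arXiv:2007.01364.

\bibitem[Sc26]{Sc26} T.~Schmidt, \emph{Pro-$p$ Iwahori Hecke algebras and the dual Vinberg monoid}, arXiv:2602.02209.

\bibitem[Se80]{Se80} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem[V04]{V04} M.-F.~Vign\'eras, \emph{Representations modulo $p$ of the $p$-adic group $GL(2,F)$}, Compositio Math. 140 (2004), 333--358.

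\bibitem[V05]{V05} M.-F.~Vign\'eras, \emph{Pro-$p$-Iwahori Hecke ring and supersingular $\overline{\bbF}_p$-representations}, Math. Ann. 331 (2005), 523--556.

\bibitem[V16]{V16} M.-F.~Vign\'eras, \emph{The pro-$p$-Iwahori Hecke algebra of a reductive $p$-adic group I}, Compositio Math. 152 (2016), 693--753.

\bibitem[Z20]{Z20} X.~Zhu, \emph{A note on integral Satake isomorphisms}, arXiv:2005.13056.

\end{thebibliography}

\end{document}
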